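\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dto}{\xrightarrow{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{cond}[theorem]{Condition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{A Stable Limit Theorem for Metropolis Algorithms with Heavy-Tailed Targets in Weak $M_1$ Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the Monte Carlo error of the random walk Metropolis and Metropolis-adjusted Langevin algorithms for regularly varying targets on $\RR^d$, in the range where the central limit theorem fails. The limit is a stable L\'evy process with an explicit index, and it is Brownian, under a nonstandard scaling, on the boundary of that range. Random walk proposals of both finite and infinite variance are covered. For observables of constant sign at infinity the convergence holds in the weak $M_1$ topology, and it generally fails in the standard one.
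\end{abstract}

\end{frontmatter}

\section{Introduction}

Error bars in Markov chain Monte Carlo rest on the central limit theorem. Many targets met in practice, such as Student distributions, have polynomial tails. The usual samplers explore these tails through rare and very long excursions, and a few excursions can then account for most of the error.

Let $(X_k)_{k\ge0}$ be a Markov chain on $\RR^d$, reversible with respect to a probability measure $\pi$. For an integrable function $f$ put $g=f-\pi(f)$. If the chain is ergodic and the asymptotic variance $\sigma_f^2$ is finite, then
\begin{equation}\label{e:clt}
 \frac1{\sqrt n}\sum_{k<n}g(X_k)\dto N(0,\sigma_f^2),
\end{equation}
see Kipnis and Varadhan~\cite{KV}. On targets with polynomial tails, random walk Metropolis and Langevin algorithms are not geometrically ergodic (Jarner and Tweedie~\cite{JT}). Jarner and Roberts~\cite{JR} found polynomial rates of convergence and sufficient conditions for \eqref{e:clt}. Recently Bre\v{s}ar, Mijatovi\'c and Roberts~\cite{BMR} gave necessary conditions, which show that \eqref{e:clt} does fail for samplers on such targets. This leaves the question of what replaces it. We know of no earlier limit law for these two algorithms in that regime.

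Stable limit theorems for Markov chains, such as those of Jara et al.~\cite{JKO} and Mikosch and Wintenberger~\cite{MW}, concern heavy-tailed observables of rapidly mixing chains. Here the heavy tail comes from slow mixing, and $f$ may well be bounded. The closest results are for diffusions. Fournier and Tardif~\cite{FT} obtained stable finite-dimensional limits for the integral of a multidimensional Langevin diffusion, B\'ethencourt~\cite{Be} treated additive functionals in one dimension, and Cattiaux et al.~\cite{CCG} studied nonstandard Gaussian limits. For excursions of one-dimensional chains with asymptotically zero drift see Hryniv et al.~\cite{HMW} and Denisov et al.~\cite{DKW}.

We answer the question in every dimension, without any rotational symmetry and for every initial distribution. Suppose that $\pi$ has tail index $\beta$ and that $g$ grows like $|x|^\gamma$ with $\gamma<\beta$. Let $\eta=2$ for the Langevin algorithm and for proposals of finite variance, and otherwise let $\eta\in(0,2)$ be the tail index of the proposal. The behaviour is governed by
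\begin{equation}\label{e:alpha}
 \alpha=\frac{\beta+\eta}{\gamma+\eta}.
\end{equation}
If $\alpha<2$, the error of the ergodic average has order $n^{1/\alpha-1}$, up to a slowly varying factor, and its limit law is $\alpha$--stable. If $\alpha=2$, the limit is normal, and for pure power tails the order is $\sqrt{(\log n)/n}$.

The method comes from Basrak and Krizmani\'c~\cite{BK}, who build on \cite{BKS,BS}. One describes clusters of large values by a tail process, sums each cluster into a single jump, and asks for monotonicity within a cluster only one coordinate at a time. The result is convergence in the weak $M_1$ topology. Their theorem does not apply here, because our clusters have unbounded length and their anticlustering condition fails. We therefore use a tail process in continuous time, obtained by rescaling time as well as space. Both anticlustering and the negligibility of small values, which are assumptions in \cite{BK}, are deduced from a single Hardy inequality.

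\section{Assumptions}

\subsection{Regular variation}

Write $\EE=\RR^d\setminus\{0\}$ and $\EE_K=\{x:1/K<|x|<K\}$. Constants implied by $\lesssim$ and $\asymp$ never depend on the scale $R\ge1$.

\begin{cond}\label{c:target}
The target has a positive $C^1$ density, also denoted by $\pi$. Its tail $\bar\pi(R)=\pi(|x|>R)$ is regularly varying with index $-\beta<0$. There is a positive function $h\in C^2(\EE)$ such that, locally uniformly on $\EE$ as $R\to\infty$,
\[
 h_R(x):=\frac{R^d\pi(Rx)}{\bar\pi(R)}\to h(x),\qquad \nabla h_R(x)\to\nabla h(x).
\]
\end{cond}

Multivariate Student laws and their finite mixtures satisfy this condition. It implies that $h$ is homogeneous of degree $-d-\beta$ and that
\begin{equation}\label{e:dens}
 \pi(x)\asymp\bar\pi(|x|)(1+|x|)^{-d}.
\end{equation}
In polar coordinates, $\mu(\rmd x)=h(x)\,\rmd x$ is the product of $\beta\rho^{-\beta-1}\rmd\rho$ and the law of a random unit vector $\Theta$.

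We say that a Borel function $g$ has \emph{order $\gamma$ and profile $\psi$} if $|g(x)|\lesssim(1+|x|)^\gamma$ and, for almost every $x$,
\[
 g^R(x):=R^{-\gamma}g(Rx)\to F(x):=|x|^\gamma\psi(x/|x|),\qquad R\to\infty.
\]
Here $\psi$ is bounded and continuous at almost every point of the unit sphere. Statements about signs or proportionality of profiles are understood almost everywhere. Unless stated otherwise, all orders satisfy
\begin{equation}\label{e:range}
 (\beta-\eta)/2\le\gamma<\beta,\qquad\text{that is,}\qquad 1<\alpha\le2 .
\end{equation}

\subsection{Conditions on the kernel}

Fix $\eta\in(0,2]$ and a L\'evy process $L$ in $\RR^d$ with generator $\LL_0$. If $\eta=2$, $L$ is a Brownian motion with nonsingular covariance $\Sigma$. If $\eta<2$, $L$ is symmetric stable, and its L\'evy density $\varrho$ is positive, continuous and homogeneous of degree $-d-\eta$. With $r(x,z)=(1-h(x+z)/h(x))_+$, define for $x\in\EE$
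\[
 \LL\varphi(x)=\LL_0\varphi(x)+
 \begin{cases}
 \frac12\nabla\log h(x)\cdot\Sigma\nabla\varphi(x),&\eta=2,\\[3pt]
 -\int(\varphi(x+z)-\varphi(x))\,r(x,z)\varrho(z)\,\rmd z,&\eta<2.
 \end{cases}
\]
Let $P$ be the transition kernel of $(X_k)$. The next two conditions are verified for our algorithms in Section~\ref{S:ex}.

\begin{cond}\label{c:kernel}
The kernel $P$ is Harris recurrent and reversible with respect to $\pi$. For some $c,\delta>0$ and all $x$,
\[
 \pi(x)P(x,\rmd y)\ge c\,(\pi(x)\wedge\pi(y))\,q_0(y-x)\,\rmd y,
\]
where $q_0(z)=1_{\{|z|\le\delta\}}$ if $\eta=2$, and $q_0(z)=(1+|z|)^{-d-\eta}$ if $\eta<2$.
\end{cond}

\begin{cond}\label{c:gen}
For every $\varphi\in C_c^\infty(\RR^d)$, locally uniformly in $x\in\EE$,
\[
 R^\eta\int\bigl(\varphi(y/R)-\varphi(x)\bigr)P(Rx,\rmd y)\to\LL\varphi(x),\qquad R\to\infty.
\]
\end{cond}

Conditions~\ref{c:target}--\ref{c:gen} are assumed in the rest of this section and in Section~\ref{S:flt}.

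We now construct the process generated by $\LL$. For $\chi\in C_c^\infty(\EE)$ with $0\le\chi\le1$, put $\LL^\chi=\chi\LL+(1-\chi)\LL_0$. For $\eta=2$ this operator corresponds to the equation
\[
 \rmd Y=\rmd L+\tfrac12\chi(Y)\Sigma\nabla\log h(Y)\,\rmd t,
\]
whose drift is bounded and Lipschitz. For $\eta<2$ it corresponds to
\[
 \rmd Y_t=\rmd L_t-\int z\,1_{\{v<\chi(Y_{t-})r(Y_{t-},z)\}}\,\mathcal N(\rmd t,\rmd z,\rmd v),
\]
where $\mathcal N$ is the jump measure of $L$ with independent uniform marks $v\in(0,1)$. We have $\chi(x)r(x,z)\lesssim|z|\wedge1$. Since $h\in C^2$, for all sufficiently small $z$ the function $x\mapsto\chi(x)r(x,z)$ has Lipschitz constant $O(|z|)$. As $\int_{|z|\le1}|z|^2\varrho(z)\,\rmd z<\infty$, Picard iteration and Gronwall's lemma in $L^1$ give a pathwise unique solution in the absence of large jumps. These occur at a finite rate and are inserted one by one. Weak solutions of these equations correspond to solutions of the martingale problem (Kurtz~\cite{Ku}), so in both cases the martingale problem for $\LL^\chi$ is well posed.

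Solutions for different $\chi$ agree until they leave the set where both cutoffs equal one. Together they define a strong Markov process $(Y_t)_{t<\zeta}$ in $\EE$, where $\zeta$ is the limit of the exit times from $\EE_K$. We call it the \emph{tail process}. By homogeneity, if $Y$ starts at $x$, then $(\rho Y_{t/\rho^\eta})_t$ is the tail process started at $\rho x$. Moreover,
\begin{equation}\label{e:clock}
 A(t):=\int_0^t|Y_u|^{-\eta}\,\rmd u\to\infty\qquad\text{a.s. as }t\uparrow\zeta .
\end{equation}
Indeed, the equations above give $t_0>0$ such that, from any unit vector, $Y$ stays in $\EE_2$ up to time $t_0$ with probability at least $1/2$. Consider the successive times at which $|Y|$ has changed by a factor of at least two. By scaling, each stage adds at least $2^{-\eta}t_0$ to $A$ with conditional probability at least $1/2$. This proves \eqref{e:clock} if there are infinitely many stages. Otherwise $Y$ stays in an annulus forever, and \eqref{e:clock} is clear. For $0<M\le\infty$ we set
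\[
 S^M(U)=\int_0^\zeta U(Y_t)1_{\{A(t)\le M\}}\,\rmd t,\qquad S(U)=S^\infty(U).
\]

\subsection{Clusters and dependence estimates}

Let $B_j$ be the centred ball of radius $2^{j-1}\delta$, $j\ge0$. By Condition~\ref{c:kernel},
\[
 P(x,\rmd y)\ge s(x)\nu(\rmd y),\qquad s=\varepsilon_01_{B_0},\quad\nu=\pi(\,\cdot\mid B_0),
\]
for some $\varepsilon_0>0$. Put $\lambda=\pi(s)$. Since $\lambda\nu=s\pi$, the sub-Markov kernel $Q=P-s\otimes\nu$ is again symmetric with respect to $\pi$.

Nummelin's splitting \cite{Nu,MTY} cuts the trajectory at times $0=T_0<T_1<T_2<\cdots$, all finite by Harris recurrence. Write $\tau=T_1$. Then $(X_k)_{k<\tau}$ is a killed chain with kernel $Q$. The later pieces $(X_k)_{T_{i-1}\le k<T_i}$, $i\ge2$, are i.i.d., with the law of $(X_k)_{k<\tau}$ under $\Pr_\nu$. We call the pieces \emph{clusters}, and write $\xi_i(g)$ for the sum of $g$ over the $i$th cluster and $\xi=\xi_1$.

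Let $G=\sum_{k\ge0}Q^k$. Iterating $\pi=\pi Q+\lambda\nu$ gives $\nu G=\pi/\lambda$. In particular $\E_\nu\tau=1/\lambda$ and $\E_\nu\xi(g)=\pi(g)/\lambda$. By symmetry of $Q$,
\[
 \lambda\nu(\rmd x_0)Q(x_0,\rmd x_1)\cdots Q(x_{k-1},\rmd x_k)
 =\pi(\rmd x_k)Q(x_k,\rmd x_{k-1})\cdots Q(x_1,\rmd x_0)s(x_0).
\]
Hence, for every nonnegative functional $\Psi$,
\begin{equation}\label{e:palm}
 \lambda\E_\nu\sum_{k<\tau}\Psi\bigl((X_{k-i})_{1\le i\le k},X_k,(X_i)_{k<i<\tau}\bigr)
 =\int\E\Psi(X',x,X'')\,\pi(\rmd x),
\end{equation}
where $X'$ and $X''$ are independent copies of $(X_i)_{1\le i<\tau}$ under $\Pr_x$.

Put $w(x)=(1+|x|)^{-\eta}$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\pi)$. The following inequality is a discrete counterpart of the weighted Poincar\'e inequalities for Cauchy measures of Bobkov and Ledoux~\cite{BL}.

\begin{lemma}\label{l:hardy}
For all bounded Borel $u$, $\ \int u^2w\,\rmd\pi\lesssim\langle u,(I-Q)u\rangle$.
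\end{lemma}

\begin{proof}
The right-hand side equals $\mathcal E(u)+\lambda\nu(u)^2$, where
\[
 \mathcal E(u)=\tfrac12\iint(u(x)-u(y))^2\,\pi(\rmd x)P(x,\rmd y).
\]
Let $u_j$ and $v_j$ be the mean and variance of $u$ under the uniform law on $B_j$. We claim that
\begin{equation}\label{e:localP}
 v_j\lesssim2^{j(\eta-d)}D_j,\qquad D_j=\iint_{B_j\times B_j}(u(x)-u(y))^2q_0(x-y)\,\rmd x\,\rmd y .
\end{equation}
For $\eta<2$ this follows from $q_0(x-y)\gtrsim2^{-j(d+\eta)}$. For $\eta=2$, take $l=2^j$ and $z_i=x+i(y-x)/l\in B_j$. Then $|z_{i+1}-z_i|\le\delta$ and $(u(x)-u(y))^2\le l\sum_{i<l}(u(z_{i+1})-u(z_i))^2$. The map $(x,y)\mapsto(z_i,z_{i+1})$ has Jacobian $l^{-d}$, so $|B_j|^2v_j\le l^{d+2}D_j$, as claimed.

Put $p_j=\bar\pi(2^j)2^{-jd}$ and $\kappa_j=\bar\pi(2^j)2^{-j\eta}$. By \eqref{e:dens}, the sum of $p_j$ over all $j$ with $x,y\in B_j$ is $O(\pi(x)\wedge\pi(y))$. Thus \eqref{e:localP} and Condition~\ref{c:kernel} give
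\[
 \sum_j\kappa_jv_j\lesssim\sum_jp_jD_j\lesssim\mathcal E(u).
\]
Further, $(u_j-u_{j-1})^2\le2^dv_j$, $(u_0-\nu(u))^2\lesssim v_0$, and $\kappa_j\le2^{-(j-i)\eta}\kappa_i$ for $i\le j$. Therefore
\[
 \sqrt{\kappa_j}\,|u_j-\nu(u)|\lesssim\sum_{i\le j}2^{-(j-i)\eta/2}\sqrt{\kappa_iv_i},
\]
and Young's inequality yields $\sum_j\kappa_j(u_j-\nu(u))^2\lesssim\mathcal E(u)$. Splitting $\RR^d$ into $B_0$ and the shells $B_j\setminus B_{j-1}$, we conclude that
\[
 \int u^2w\,\rmd\pi\lesssim\sum_j\kappa_j(v_j+u_j^2)\lesssim\mathcal E(u)+\nu(u)^2 . \qed
\]
\end{proof}

We next pass to the scale $R$. Define
\[
 \kappa(R)=\bar\pi(R)R^{-\eta},\qquad \nn_R=\frac{\lambda}{\kappa(R)}\Pr_\nu,\qquad A_k=\sum_{i=1}^kw(X_i),
\]
\[
 I_R(U)=R^{-\eta}\sum_{k<\tau}U(X_k/R),\qquad
 S_R^M(U)=R^{-\eta}\sum_{1\le k<\tau}U(X_k/R)1_{\{A_k\le M\}},
\]
and $S_R=S_R^\infty$. Integration against $\nn_R$ is written $\nn_R[\,\cdot\,]$. Finally, let
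\[
 \|U\|_{p,R}^p=\int|U(x)|^p(R^{-1}+|x|)^{(p-1)\eta}h_R(x)\,\rmd x,
\]
and let $\|U\|_p$ be the same norm with $R^{-1}$ replaced by $0$ and $h_R$ by $h$. Of the three bounds below, the first controls small values and the third serves as the anticlustering condition.

\begin{lemma}\label{l:green}
Let $1<p<\infty$ and $K>1$. Uniformly in Borel $U\ge0$ and $M>0$,
\begin{align}
 \nn_R[I_R(U)^l]&\lesssim\|U\|_{l,R}^l,\qquad l=1,2,3,\label{e:mom}\\
 \int_{\EE_K}\E_{Rx}[S_R(U)]\,h_R(x)\,\rmd x&\lesssim\|U\|_{p,R},\label{e:occ}\\
 \int_{\EE_K}\E_{Rx}[S_R(U)-S^M_R(U)]\,h_R(x)\,\rmd x&\lesssim M^{-1}\|U\|_{2,R}.\label{e:anti}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\GG W=G(wW)$ is a bounded operator on $L^p(w\pi)$ for $1<p<\infty$. Let $W\ge0$ be bounded and put $u=\sum_{k<N}Q^k(wW)$, so that $(I-Q)u\le wW$. For $a,b\ge0$ and $c_p=4(p-1)/p^2\le1$ we have the Stroock--Varopoulos inequality
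\[
 (a^{p-1}-b^{p-1})(a-b)\ge c_p(a^{p/2}-b^{p/2})^2 .
\]
Together with the symmetry of $Q$ and Lemma~\ref{l:hardy}, it gives
\[
 \int u^pw\,\rmd\pi\lesssim\langle u^{p/2},(I-Q)u^{p/2}\rangle
 \le c_p^{-1}\langle u^{p-1},(I-Q)u\rangle\le c_p^{-1}\int u^{p-1}Ww\,\rmd\pi .
\]
H\"older's inequality and monotone convergence prove the claim.

Now take $W(x)=R^{-\eta}U(x/R)/w(x)$. Then $\int W^pw\,\rmd\pi=\kappa(R)\|U\|_{p,R}^p$ for all $p\ge1$. Order the three time indices in $I_R(U)^3$, and use the Markov property and $\nu G=\pi/\lambda$. This gives Kac's bound
\[
 \lambda\E_\nu I_R(U)^3\le6\int W\,\GG(W\,\GG W)\,w\,\rmd\pi .
\]
By H\"older's inequality and the boundedness of $\GG$ on $L^{3/2}$ and $L^3$, the right-hand side is $O(\int W^3w\,\rmd\pi)$. Likewise $\lambda\E_\nu I_R(U)^2\le2\int W(\GG W)w\,\rmd\pi$ and $\lambda\E_\nu I_R(U)=\int Ww\,\rmd\pi$. This proves \eqref{e:mom}.

For the other two bounds, note that $1_{\{A_k>M\}}\le A_k/M$, so that
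\[
 \E_xS_R(U)\le\GG W(x),\qquad \E_x[S_R(U)-S_R^M(U)]\le M^{-1}\GG^2W(x).
\]
Let $W_0$ correspond to $1_{\EE_K}$ as $W$ does to $U$. Integrate both inequalities against $\kappa(R)^{-1}W_0w\,\rmd\pi$ and apply H\"older's inequality. Since $\|1_{\EE_K}\|_{p',R}$ is bounded in $R$ for every $p'>1$, we obtain \eqref{e:occ} and \eqref{e:anti}.\qed
\end{proof}

If $g$ has order $\gamma$, then $|g^R(x)|\lesssim(R^{-1}+|x|)^\gamma$. Karamata's theorem gives, for $1\le p<\alpha$ and $\varepsilon>0$,
\begin{equation}\label{e:kar}
\begin{split}
 \limsup_{R\to\infty}\|g^R1_{\{|x|\le\varepsilon\}}\|_{3,R}^3&\lesssim\varepsilon^{(3-\alpha)(\gamma+\eta)},\\
 \limsup_{R\to\infty}\|g^R1_{\{|x|\ge1/\varepsilon\}}\|_{p,R}^p&\lesssim\varepsilon^{(\alpha-p)(\gamma+\eta)}.
\end{split}
\end{equation}
The same bounds hold for $F$ in the norms $\|\cdot\|_3$ and $\|\cdot\|_p$.

\subsection{Point processes}

We use $\E_x$ for both the chain and the tail process started at $x$. Let $g=(g_1,\dots,g_m)$, where $g_j$ has order $\gamma_j$ and profile $\psi_j$. The vectors $g^R$ and $F$ are defined coordinatewise.

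\begin{lemma}\label{l:tail}
For every $K>1$ we have $\int_{\EE_K}\E_xS(|F|)\,\mu(\rmd x)<\infty$, and the measure $U\mapsto\int_{\EE_K}\E_xS(U)\,\mu(\rmd x)$ is absolutely continuous. For all $M_1,\dots,M_m\in(0,\infty]$ and bounded Lipschitz $H$,
\[
 \E_{Rx}H\bigl((S_R^{M_j}(g_j^R))_j\bigr)\to\E_xH\bigl((S^{M_j}(F_j))_j\bigr)\qquad\text{in }L^1(\EE_K,\rmd x).
\]
\end{lemma}

\begin{proof}
We first show that, for fixed $x\in\EE$ and $X_0=Rx$,
\begin{equation}\label{e:local}
 S_R^M(U)\dto S^M(U),
\end{equation}
jointly for finitely many $U\in C_c(\EE)$ and $M<\infty$. Choose $\chi$ equal to one on $\EE_{K'}$. Modify the chain so that from $y$ it steps according to $P$ with probability $\chi(y/R)$, and otherwise adds an independent copy of $L_1$. By Condition~\ref{c:gen} and the self-similarity of $L$, the discrete generators of the rescaled chains $X_{\lfloor R^\eta t\rfloor}/R$, applied to any $\varphi\in C_c^\infty(\RR^d)$, converge uniformly to $\LL^\chi\varphi$. Uniform convergence of generators to an operator with a well-posed, conservative martingale problem implies weak convergence in the $J_1$ topology (Ethier and Kurtz~\cite[Sections 3.9 and 4.8]{EK}). We realize this convergence almost surely.

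By \eqref{e:clock}, with probability tending to one as $K'\to\infty$, the process $Y$ stays in a compact subset of $\EE_{K'}$ until $A$ reaches $M+1$. On this event and for large $R$, the rescaled chain stays in $\EE_{K'}$ until $A_k$ exceeds $M$. During that time it is unaffected by the modification and does not visit $B_0$, so it is not cut. Since $R^\eta w(Ry)\to|y|^{-\eta}$ uniformly on $\EE_{K'}$, the clocks and the Riemann sums converge. This proves \eqref{e:local}.

Fatou's lemma, \eqref{e:local} and \eqref{e:occ} give, for $1<p<\infty$,
\begin{equation}\label{e:occlim}
 \int_{\EE_K}\E_xS(|U|)\,\mu(\rmd x)\lesssim\|U\|_p
\end{equation}
for $U\in C_c(\EE)$. By duality the measure in the statement has a density, and \eqref{e:occlim} extends to all Borel $U$. Splitting $F_j$ at $|x|=1$ and using \eqref{e:kar} proves the integrability claim.

Fix $1<p<\min_j\alpha_j$, where $\alpha_j$ is given by \eqref{e:alpha}, and let $\varepsilon>0$. We use \eqref{e:kar}, bounded convergence on annuli, and the density of $C_c$ in $L^p$. They give $U_j\in C_c(\EE)$ such that, for large $R$, the difference $g_j^R-U_j$ is the sum of a function with $\|\cdot\|_{3,R}\le\varepsilon$ and a function with $\|\cdot\|_{p,R}\le\varepsilon$. The same holds for $F_j-U_j$ in the limiting norms. By \eqref{e:occ} and \eqref{e:occlim}, replacing $g_j^R$ and $F_j$ by $U_j$ changes both sides of the asserted convergence by $O(\varepsilon)$ in $L^1(\EE_K)$. By \eqref{e:anti} and dominated convergence, every infinite $M_j$ can then be replaced by a large finite one, again at cost $O(\varepsilon)$. Now apply \eqref{e:local} and bounded convergence.\qed
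\end{proof}

For large $n$, define $R_n$ and the norming constants by
\begin{equation}\label{e:an}
 n\kappa(R_n)=1,\qquad a_{n,j}=R_n^{\gamma_j+\eta}.
\end{equation}
The sequence $a_{n,j}$ is regularly varying with index $1/\alpha_j$. Put $Z_{n,i}=(\xi_i(g_j)/a_{n,j})_{j\le m}$.

\begin{theorem}\label{t:pp}
There is a Radon measure $\Lambda$ on $\RR^m\setminus\{0\}$ such that
\begin{equation}\label{e:Lambda}
 \lim_{R\to\infty}\nn_R[\Phi(I_R(g^R))]=\int\Phi\,\rmd\Lambda=\int F(x)\cdot\E_x\nabla\Phi(S(F))\,\mu(\rmd x)
\end{equation}
for all $\Phi\in C_b^2(\RR^m)$ vanishing near the origin. Consequently, $\sum_{i\ge2}\delta_{(i/(\lambda n),Z_{n,i})}$ converges in distribution to a Poisson process with mean measure $\rmd t\times\Lambda$.

For $m=1$ and $y>0$ we have $\Lambda(y,\infty)=c_+y^{-\alpha}$ and $\Lambda(-\infty,-y)=c_-y^{-\alpha}$, where
\begin{equation}\label{e:cpm}
 c_\pm=\pm\frac{\beta}{\gamma+\eta}\E\bigl[\psi(\Theta)\,S(F)_\pm^{\alpha-1}\bigr],\qquad Y_0=\Theta .
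\end{equation}
If $\psi\ne0$, then $c_++c_->0$.
\end{theorem}

\begin{proof}
We use a telescoping sum, as in Bartkiewicz et al.~\cite{BJMW}. With $I^{(k)}=R^{-\eta}\sum_{k\le i<\tau}g^R(X_i/R)$,
\begin{equation}\label{e:tele}
 \Phi(I_R(g^R))=\sum_{k<\tau}\bigl(\Phi(I^{(k)})-\Phi(I^{(k+1)})\bigr).
\end{equation}
Let $J=I_R(|g^R|)$. Since $|\nabla\Phi(y)|\lesssim1\wedge|y|^2$, the $k$th term is at most a constant times $R^{-\eta}|g^R(X_k/R)|(1\wedge J^2)$ in absolute value.

Split each $g_j^R$ at $|x|=1$, and apply \eqref{e:mom} with $l=3$ inside and $l=1$ outside. By \eqref{e:kar}, $\nn_R[1\wedge J^3]$ is bounded as $R\to\infty$. By H\"older's inequality, the terms of \eqref{e:tele} with $|X_k|\le\varepsilon R$ therefore contribute $O(\sum_j\|g_j^R1_{\{|x|\le\varepsilon\}}\|_{3,R})$ to the $\nn_R$-integral. Those with $|X_k|\ge R/\varepsilon$ contribute $O(\sum_j\|g_j^R1_{\{|x|\ge1/\varepsilon\}}\|_{1,R})$. Both bounds vanish as $R\to\infty$ and then $\varepsilon\to0$. The choice $\varepsilon=1$ also shows that
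\begin{equation}\label{e:J}
 \limsup_{R\to\infty}\nn_R[J(1\wedge J^2)]<\infty .
\end{equation}

By \eqref{e:palm}, the remaining terms contribute
\[
 \int_{\EE_{1/\varepsilon}}R^\eta\,\E_{Rx}\bigl[\Phi\bigl(R^{-\eta}g^R(x)+S_R(g^R)\bigr)-\Phi\bigl(S_R(g^R)\bigr)\bigr]h_R(x)\,\rmd x .
\]
By Taylor's formula and Lemma~\ref{l:tail}, this tends to the last integral in \eqref{e:Lambda} restricted to $\EE_{1/\varepsilon}$. In the same way, $\int|F(x)|\,\E_x[1\wedge|S(F)|^2]\,\mu(\rmd x)$ is bounded by the left-hand side of \eqref{e:J}. So the full integral converges absolutely, and we may let $\varepsilon\to0$. The limit is a positive linear functional of $\Phi$, and by \eqref{e:J} no mass escapes to infinity. This proves \eqref{e:Lambda}. For $R=R_n$ it says that $\lambda n\Pr(Z_{n,2}\in\cdot\,)\to\Lambda$ vaguely. For i.i.d.\ rows this is equivalent to the Poisson convergence \cite[Chapter 6]{Re}.

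Let $m=1$. Under the start $\rho\Theta$, the variable $S(F)$ has the law of $\rho^{\gamma+\eta}S(F)$ under the start $\Theta$. In particular it is integrable under the latter, by Lemma~\ref{l:tail}. If $\Phi'\in C_c^1(0,\infty)$ and $\Phi(0)=0$, polar coordinates turn \eqref{e:Lambda} into
\[
 \int_0^\infty\Phi'(y)\Lambda(y,\infty)\,\rmd y
 =\E\Bigl[\psi(\Theta)\int_0^\infty\Phi'(\rho^{\gamma+\eta}S(F))\,\beta\rho^{\gamma-\beta-1}\rmd\rho\Bigr].
\]
The substitution $y=\rho^{\gamma+\eta}S(F)$ gives $c_+$. Replacing $g$ by $-g$ gives $c_-$.

It remains to prove non-degeneracy. Let $\mathcal D$ be any set of clusters. Applying the Cauchy--Schwarz inequality to $\nn_R[I_R(1_{\EE_K})1_{\mathcal D}]$, and using \eqref{e:palm} and \eqref{e:mom} with $l=2$, we get
\begin{equation}\label{e:lower}
 \nn_R(\mathcal D)\gtrsim\Bigl(\int_{\EE_K}\Pr\bigl((X',Rx,X'')\in\mathcal D\bigr)h_R(x)\,\rmd x\Bigr)^2 ,
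\end{equation}
where the triple is read as one path, with $X'$ reversed.

Suppose that $\Pr_x(S(F)=0)=1$ for almost every $x$. By the Markov property and the absolute continuity in Lemma~\ref{l:tail}, for almost every $x$ we would have $\int_0^tF(Y_u)\,\rmd u=0$ for almost all $t<\zeta$, almost surely. This is impossible when $x$ lies in an open set on which $F$ has a strict constant sign, and such a set exists if $\psi\neq0$. Hence, after a change of sign if necessary, there is $y>0$ with $\Pr_x(S(F)>y)>0$ on a set of positive measure. Take $\mathcal D=\{I_R(g^R)>y\}$ in \eqref{e:lower}, and require the sums along both $X'$ and $X''$ to exceed $y$. Lemma~\ref{l:tail} gives $\liminf_R\nn_R(\mathcal D)>0$, so $\Lambda\neq0$.\qed
\end{proof}

\section{Functional limit theorem}\label{S:flt}

Theorem~\ref{t:pp} describes the sums over whole clusters. To obtain a limit for the partial sum process we must also control the path inside a cluster, and this determines the topology.

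\subsection{The weak $M_1$ topology}

The completed graph of $x\in D([0,1],\RR^m)$ is obtained by joining $x(t-)$ to $x(t)$ by a straight segment at each jump. The distance $d_{M_1}(x,y)$ is the infimum of the uniform distances, in time and space, between continuous order-preserving parametrizations of the two completed graphs. It defines the standard $M_1$ topology. The \emph{weak $M_1$ topology} is the product topology, given by the metric
\[
 d_p(x,y)=\max_{j\le m}d_{M_1}(x^j,y^j).
\]
Both are weaker than the $J_1$ topology.

We need two facts from Whitt~\cite[Chapter 12]{Wh}. First, linear combinations of coordinates are continuous in the standard $M_1$ topology. Second, suppose that real processes $x_n$ converge in distribution in the $M_1$ topology. Then for every $c>0$,
\begin{equation}\label{e:osc}
 \lim_{\varepsilon\to0}\limsup_{n\to\infty}\Pr\Bigl(\sup_{t_1<t_2<t_3<t_1+\varepsilon}\bigl(x_n(t_2)-x_n(t_1)\vee x_n(t_3)\bigr)>c\Bigr)=0 .
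\end{equation}

\subsection{Summation within clusters}

The next lemma shows that an almost monotone cluster may be replaced by one jump. Arguments of this kind appear in \cite{BKS,BK} and in Melbourne and Zweim\"uller~\cite{MZ}.

\begin{lemma}\label{l:m1}
Let $x=x^+-x^-$, where $x^\pm\in D([0,1],\RR)$ are nondecreasing, and let $0=t_0<\dots<t_N\le1$. Define $\tilde x(t)=x(t_i)$, where $t_i$ is the last of these points not exceeding $t$. Then, with $b_i=x^-(t_i)-x^-(t_{i-1})$,
\[
 d_{M_1}(x,\tilde x)\le\max_i(t_i-t_{i-1})+\max_ib_i+\sup_{t\ge t_N}|x(t)-x(t_N)| .
\]
\end{lemma}

\begin{proof}
If $x(t_i)\ge x(t_{i-1})$, define on $[t_{i-1},t_i]$
\[
 y(t)=\bigl(x(t_{i-1})+x^+(t)-x^+(t_{i-1})\bigr)\wedge x(t_i).
\]
On all other intervals, and on $[t_N,1]$, let $y=\tilde x$. On $[t_{i-1},t_i]$ we have $x(t_{i-1})-b_i\le x(t)\le x(t_i)+b_i$, and in both cases it follows that $|x-y|\le b_i$ there. On this interval $y$ and $\tilde x$ are monotone and have the same values at the endpoints. Their completed graphs can therefore be traversed at equal heights, with times differing by at most $t_i-t_{i-1}$. Since $d_{M_1}$ is bounded by the uniform distance, the claim follows.\qed
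\end{proof}

\subsection{Main theorem}

Let $f_1,\dots,f_m$ be $\pi$-integrable, and suppose that $g_j=f_j-\pi(f_j)$ has order $\gamma_j$ and profile $\psi_j\ne0$. With $a_{n,j}$ as in \eqref{e:an}, put
\[
 V_n(t)=\Bigl(\frac1{a_{n,j}}\sum_{k<\lfloor nt\rfloor}g_j(X_k)\Bigr)_{j\le m},\qquad t\in[0,1].
\]

\begin{theorem}\label{t:main}
Assume Conditions~\ref{c:target}--\ref{c:gen}, and let $(\beta-\eta)/2<\gamma_j<\beta$ for all $j$. Let $V$ be the L\'evy process with
\[
 \E e^{iz\cdot V(1)}=\exp\int\bigl(e^{iz\cdot y}-1-iz\cdot y\bigr)\Lambda(\rmd y),
\]
where $\Lambda$ is given by \eqref{e:Lambda}. Its $j$th coordinate is non-degenerate and stable with index $\alpha_j=(\beta+\eta)/(\gamma_j+\eta)\in(1,2)$. For every initial distribution the following hold.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $V_n$ converge to those of $V$.
\item[(ii)] If no profile $\psi_j$ takes both signs, then $V_n\dto V$ in $D([0,1],\RR^m)$ with the weak $M_1$ topology.
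\item[(iii)] Suppose that $d\ge2$ or $\eta<2$. Then the sign condition in (ii) is also necessary. If two coordinates have equal orders and non-proportional profiles, then $V_n$ does not converge in the standard $M_1$ topology.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:crit}
Assume Conditions~\ref{c:target}--\ref{c:gen}, and let $g=f-\pi(f)$ have order $\gamma=(\beta-\eta)/2$ and profile $\psi\neq0$. There are constants $b_n$ such that, for every initial distribution, $b_n^{-1}\sum_{k<\lfloor n\,\cdot\rfloor}g(X_k)$ converges in distribution to standard Brownian motion in the $J_1$ topology. If $\bar\pi(R)\sim c_0R^{-\beta}$, one can take
\[
 b_n^2=\frac{2\beta c_0}{\beta+\eta}\,\E[\psi(\Theta)S(F)]\;n\log n,\qquad Y_0=\Theta,
\]
and the expectation is positive.
\end{theorem}

\begin{remark}
If $|g(x)|\lesssim(1+|x|)^\gamma$ with $\gamma<(\beta-\eta)/2$, then \eqref{e:mom} with $l=2$ and $R=1$ gives $\E_\nu\xi(|g|)^2<\infty$. The classical regenerative argument then yields \eqref{e:clt}. So a limit law is available for every order $\gamma<\beta$.
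\end{remark}

\begin{remark}
Condition~\ref{c:target} requires the tail to have the same order in all directions. It excludes products of heavy-tailed marginals, whose tail mass concentrates near the axes. We make no claim about such targets, or about non-reversible samplers.
\end{remark}

\begin{proof}[Theorem~\ref{t:main}]
By Theorem~\ref{t:pp} applied to $g_j$, the tail of $|\xi(g_j)|$ under $\Pr_\nu$ is regularly varying with index $-\alpha_j$, and the $j$th marginal of $\Lambda$ is a nonzero stable L\'evy measure. This gives the assertion about $V$. Karamata's theorem yields, for $u>0$,
\begin{align*}
 \limsup_n n\E\bigl[(Z^j_{n,2})^2;|Z^j_{n,2}|\le u\bigr]&\lesssim u^{2-\alpha_j},\\
 \limsup_n n\E\bigl[|Z^j_{n,2}|;|Z^j_{n,2}|>u\bigr]&\lesssim u^{1-\alpha_j}.
\end{align*}

Choose $u$ with $\Lambda(|y|=u)=0$, and sum those points of the process in Theorem~\ref{t:pp} whose second component has norm above $u$. This summation functional is almost surely $J_1$-continuous at the Poisson limit \cite[Section 7.2]{Re}. By the second bound the means converge as well. Thus the centred sums of the large points converge to the compensated compound Poisson process whose L\'evy measure is $\Lambda$ restricted to $\{|y|>u\}$. That process tends to $V$ as $u\to0$. Since $\E Z_{n,2}=0$, what remains is a centred sum of i.i.d.\ small terms. By the first bound and Kolmogorov's inequality it is uniformly negligible as $n\to\infty$ and then $u\to0$. Hence
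\[
 \sum_{2\le i\le\lambda n\,\cdot}Z_{n,i}\dto V
\]
in the $J_1$ topology on $[0,\infty)$.

Let $N(t)=\max\{i:T_i\le t\}$. By the law of large numbers, $N(nt)/n\to\lambda t$ locally uniformly and $\max_{i\le n}(T_i-T_{i-1})/n\to0$, almost surely. The first cluster is finite, so $Z_{n,1}\to0$. A random time change \cite[Section 13.2]{Wh} now gives
\begin{equation}\label{e:tilde}
 \widetilde V_n(t):=\sum_{i\le N(nt)}Z_{n,i}\dto V(t)
\end{equation}
as processes, in the $J_1$ topology on $[0,1]$.

(i) Condition on the time at which a cluster starts. The probability that a given time $k$ lies in a cluster over which $|g|$ sums to more than $y$ is at most
\begin{equation}\label{e:straddle}
 \Pr(\xi_1(|g|)>y)+\E_\nu[\tau;\,\xi(|g|)>y].
\end{equation}
This does not depend on $k$ and tends to zero as $y\to\infty$. So $V_n(t)-\widetilde V_n(t)\to0$ in probability for each $t$, and (i) follows from \eqref{e:tilde}.

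(ii) After changing signs we may assume that $\psi_j\ge0$. The negative part $g_j^-$ then has order $\gamma_j$ and profile zero. By Theorem~\ref{t:pp}, $n\Pr_\nu(\xi(g_j^-)>\varepsilon a_{n,j})\to0$ for all $\varepsilon>0$, and so $\max_{i\le n}\xi_i(g_j^-)/a_{n,j}\to0$ in probability. Apply Lemma~\ref{l:m1} to $V_n^j$, with $t_i=T_i/n$ and with $x^\pm$ the normalized partial sums of $g_j^\pm$. The first two terms of the bound tend to zero by what we have just shown, and the third by \eqref{e:straddle}. Thus $d_p(V_n,\widetilde V_n)\to0$ in probability, and \eqref{e:tilde} proves (ii).

(iii) Let $m=1$, and suppose that $\psi$ takes both signs. There are nonempty open sets $O_\pm\subset\EE$ with $\pm F>0$ on $O_\pm$. From any $x\in O_+$, the tail process reaches $O_-$ before $\zeta$ with positive probability. For $\eta<2$ it can do so in one jump, as its jump density is positive. For $\eta=2$ and $d\ge2$ this follows from Girsanov's theorem, since $\EE$ is connected. On this event the continuous function $M\mapsto S^M(F)$ first increases and later strictly decreases on some interval. Hence there are rational $M_1<M_2$ and $c>0$ such that
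\[
 \Pr_x\bigl(S^{M_1}(F)>c,\ S^{M_2}(F)-S^{M_1}(F)<-c\bigr)>0
\]
for $x$ in a set of positive measure.

Let $\mathcal D$ be the set of clusters along which the partial sums of $g/R^{\gamma+\eta}$ rise by more than $c$ and then fall by more than $c$. Lemma~\ref{l:tail} and \eqref{e:lower} give $\liminf_R\nn_R(\mathcal D)>0$. Take $R=R_n$. With probability bounded away from zero, one of the first $\lambda n/2$ clusters belongs to $\mathcal D$. With probability tending to one, all these clusters end before time $n$ and have length $o(n)$. This contradicts \eqref{e:osc}, so $V_n$ does not converge in the $M_1$ topology. The first claim follows by considering each coordinate.

If two profiles of the same order are not proportional, some linear combination of them takes both signs. The corresponding combination of coordinates of $V_n$ does not converge in the $M_1$ topology. Hence $V_n$ does not converge in the standard $M_1$ topology.\qed
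\end{proof}

\begin{proof}[Theorem~\ref{t:crit}]
Here $\alpha=2$, and Theorem~\ref{t:pp} gives
\begin{equation}\label{e:crit}
 \lambda\Pr_\nu(|\xi(g)|>R^{\gamma+\eta})\sim(c_++c_-)\kappa(R),
\end{equation}
with $c_++c_-=2\beta(\beta+\eta)^{-1}\E[\psi(\Theta)S(F)]>0$. So $\ell(y)=\E_\nu[\xi(g)^2;|\xi(g)|\le y]$ is slowly varying, and $\xi(g)$ lies in the domain of attraction of the normal law. Choose $b_n$ with $\lambda n\ell(b_n)\sim b_n^2$. By Skorohod's theorem for i.i.d.\ sums \cite{Sk}, and the time change used for \eqref{e:tilde}, the process $b_n^{-1}\sum_{i\le N(n\,\cdot)}\xi_i(g)$ converges to standard Brownian motion. Also $n\Pr_\nu(|\xi(g)|>\varepsilon b_n)\to0$ for every $\varepsilon>0$.

Applying \eqref{e:crit} to $|g|$ shows that the tails of $\xi(|g|)$ and $|\xi(g)|$ are comparable. Hence $\max_{i\le n+1}\xi_i(|g|)/b_n\to0$ in probability, and incomplete clusters are uniformly negligible. Finally, if $\bar\pi(R)\sim c_0R^{-\beta}$, then \eqref{e:crit} gives $\lambda\ell(y)\sim2c_0(c_++c_-)\log y$, and the formula for $b_n$ follows.\qed
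\end{proof}

\section{Two examples}\label{S:ex}

In both examples $\pi$ satisfies Condition~\ref{c:target}. The kernels are $\pi$-irreducible Metropolis--Hastings kernels, so they are reversible and Harris recurrent (Tierney~\cite[Corollary 2]{Ti}).

\begin{example} (Random walk Metropolis).
From $x$, propose $x+Z$, where $Z$ has a symmetric density $q$, and accept with probability $1\wedge\pi(x+Z)/\pi(x)$. We allow two kinds of proposal.
\begin{enumerate}
\item[(a)] The density $q$ is bounded below near the origin and has finite covariance $\Sigma$. Then $\eta=2$.
\item[(b)] For some $\eta<2$, we have $q(z)\gtrsim(1+|z|)^{-d-\eta}$, and $q(z)/\varrho(z)\to1$ as $|z|\to\infty$.
\end{enumerate}
Condition~\ref{c:kernel} is immediate. To check Condition~\ref{c:gen}, put $r_R(x,y)=(1-h_R(x+y)/h_R(x))_+$ and $\Delta(x,y)=\varphi(x+y)-\varphi(x)$. The expression in that condition equals
\begin{equation}\label{e:rwm}
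 R^\eta\E\Bigl[\frac{\Delta(x,Z/R)+\Delta(x,-Z/R)}2\Bigr]-R^\eta\E\bigl[\Delta(x,Z/R)\,r_R(x,Z/R)\bigr].
\end{equation}
Let $x=x_R$ tend to a point of $\EE$. By Condition~\ref{c:target}, both integrands are $O(1\wedge|Z/R|^2)$.

In case (a), dominated convergence shows that the first term tends to $\LL_0\varphi(x)$, and that the second expectation, multiplied by $R^2$, tends to
\[
 \E\bigl[(\nabla\varphi\cdot Z)(\nabla\log h\cdot Z)_-\bigr]=-\tfrac12\nabla\log h\cdot\Sigma\nabla\varphi .
\]
The equality uses the symmetry of $Z$. In case (b), $(1\wedge|y|^2)R^{d+\eta}q(Ry)$ converges in $L^1(\rmd y)$ to $(1\wedge|y|^2)\varrho(y)$, and $r_R(x_R,y)\to r(x,y)$ for almost every $y$. In both cases \eqref{e:rwm} tends to $\LL\varphi(x)$. Theorems~\ref{t:main} and~\ref{t:crit} therefore apply.

For instance, let $\pi$ be a Cauchy distribution on $\RR^d$, so that $\beta=1$, and let $f$ be the indicator of a bounded set of positive measure. Then $\gamma=0$ and $\psi=-\pi(f)$. With Gaussian proposals the error of the ergodic average has exact order $n^{-1/3}$, and its limit law is $3/2$--stable and totally skewed to the left. With Cauchy proposals the order is $\sqrt{(\log n)/n}$ and the limit is normal.

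Next take $d\ge2$, a Student target with $1<\beta<4$ degrees of freedom, and proposals of type (a). The partial sum process of the pair $((x_1)_+,(x_1)_-)$ converges in the weak $M_1$ topology to a stable process of index $(\beta+2)/3$. It does not converge in the standard $M_1$ topology. The difference of its coordinates, which is the error in estimating the mean of $x_1$, has stable finite-dimensional limits but no $M_1$ limit. The reason is that the chain changes direction during a single excursion.
\end{example}

\begin{example} (Metropolis-adjusted Langevin algorithm).
Let $b=\nabla\log\pi$. By Condition~\ref{c:target}, $b$ is bounded and $R\,b(Rx)\to\nabla\log h(x)$ locally uniformly on $\EE$. From $x$, propose $y=x+\frac12\sigma^2b(x)+\sigma Z$, where $Z$ is standard normal. Boundedness of $b$ gives Condition~\ref{c:kernel} with $\eta=2$. The logarithm of the acceptance ratio is
\[
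 \log\frac{\pi(y)}{\pi(x)}-\frac12(y-x)\cdot(b(x)+b(y))-\frac{\sigma^2}8\bigl(|b(y)|^2-|b(x)|^2\bigr).
\]
Start at $Rx$, with $x$ in a compact subset of $\EE$, and suppose that $|Z|\le\sqrt R$. Along the proposed step $b=R^{-1}(\nabla\log h(x)+o(1))$, so the logarithm above is $o(R^{-1})(1+|Z|)$, uniformly. Rejections therefore contribute $o(R^{-2})$ to the integral in Condition~\ref{c:gen}. Taylor's formula for the proposal gives that condition with $\Sigma=\sigma^2I$. Thus the Langevin algorithm has exactly the same norming and limit as random walk Metropolis with proposal covariance $\sigma^2I$.

For both algorithms the limit is explicit when the profile is a constant $\psi_0>0$. Euler's identity gives $x\cdot\nabla\log h(x)=-d-\beta$. By It\^o's formula, $\log|Y|$ in the time scale $\sigma^2A$ is then a Brownian motion $B$ with added drift $-(\beta+2)/2$. If $|Y_0|=1$, Dufresne's identity \cite{Du} yields
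\[
 S(F)=\frac{\psi_0}{\sigma^2}\int_0^\infty e^{(\gamma+2)(B_t-(\beta+2)t/2)}\,\rmd t
 \stackrel{d}{=}\frac{2\psi_0}{\sigma^2(\gamma+2)^2\,\Gamma_\alpha},
\]
where $\Gamma_\alpha$ is a gamma variable with shape $\alpha$. Since $\E\Gamma_\alpha^{1-\alpha}=1/\Gamma(\alpha)$, formula \eqref{e:cpm} becomes
\[
 c_-=0,\qquad c_+=\frac{\beta\,\psi_0^\alpha}{(\gamma+2)\Gamma(\alpha)}\Bigl(\frac2{\sigma^2(\gamma+2)^2}\Bigr)^{\alpha-1}.
\]
This limit depends neither on the dimension nor on the angular shape of the target.
\end{example}

\end{document}
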